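\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}_p}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\renewcommand{\O}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}

\begin{document}

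\title[An Abhyankar theorem for $p$-adic local systems]{An Abhyankar theorem for $p$-adic local systems on affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebraic monodromy groups of $\overline{\mathbb Q}_p$-local systems on the analytification of a smooth affine curve over $\mathbb C_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about any fundamental group is which groups occur as its quotients. Let $X$ be a smooth connected affine curve over an algebraically closed field, obtained by removing $r\geq 1$ points from a projective curve of genus $g$, and put
$$
n(X)=2g+r-1.
$$
In characteristic $0$ the \'etale fundamental group $\pi_1^{\alg}(X)$ is free profinite of rank $n(X)$. The question becomes interesting once wild behaviour is allowed at the punctures. In characteristic $p$ the answer was conjectured by Abhyankar \cite{Abh}.

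\begin{theorem}[\cite{Ray}, \cite{Har}]
In characteristic $p$, a finite group $G$ is a quotient of $\pi_1^{\alg}(X)$ if and only if its quotient by the subgroup generated by all $p$-subgroups can be generated by $n(X)$ elements.
\end{theorem}

Ramis found a parallel statement for connections with irregular singularities on a complex affine curve, cf.\ \cite[Chapter 11]{vdPS}. There $G$ is a linear algebraic group, and tori take the place of $p$-subgroups.

A third kind of wildness appears in $p$-adic analytic geometry. Let $X$ be defined over a complete algebraically closed extension $C$ of $\Q_p$. The $\Q_p$-local systems on its analytification are the continuous representations of the fundamental group $\pi_1(X)$ of de Jong \cite{dJ}. Those with a $\Z_p$-lattice are representations of $\pi_1^{\alg}(X)$, by the Riemann existence theorem of L\"utkebohmert \cite{Lut}. But there are many more. The logarithm gives a local system on $\A^1$ with monodromy $\mathbb G_a$, and de Jong showed that the period map of Gross--Hopkins \cite{GH} gives one with monodromy $\SL_2$, cf.\ \cite[Proposition 7.4]{dJ}. Other period domains carry local systems as well, including for non-reductive groups \cite{HK}. Howe \cite{Howe} has shown that $\pi_1(X)$ can be very large, by producing as many non-isomorphic local systems as there are elements of $C$. To our knowledge the possible monodromy groups have not been determined for any affine curve.

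This paper determines them for every affine curve. We say that a linear algebraic group $G$ over $\Qbar$, not necessarily connected, \textit{occurs on $X$} if it has a model over a finite extension $E$ of $\Q_p$ for which there is a continuous homomorphism $\pi_1(X)\to G(E)$ with Zariski dense image. Let $u(G)$ be the subgroup generated by the unipotent elements of $G$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:mainintro}
A linear algebraic group $G$ over $\Qbar$ occurs on $X$ if and only if $G/u(G)$ has a Zariski dense subgroup generated by $n(X)$ elements.
\end{theorem}

Explicitly, the condition reads as follows.
\begin{enumerate}
\item On $\A^1$, the group $G$ is generated by unipotent elements.
\item On $\Gm$, we have $G/u(G)\simeq \Gm^k\times\mu_N$ for some $k\geq 0$ and $N\geq 1$.
\item On any other affine curve, $G/G^0$ can be generated by $n(X)$ elements.
\end{enumerate}
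So $E_8$ and all unipotent groups occur on $\A^1$, and every connected group occurs on every other affine curve. On the other hand $\mathrm O_2$ does not occur on $\Gm$, although its component group is cyclic. We allow $E$ to depend on $G$, and we do not treat projective curves.

The main analytic input is the following result.

\begin{theorem}[Theorem~\ref{thm:coh}]\label{thm:cohintro}
Let $\V$ be a nonzero $\Q_p$-local system on the analytification of $X$ which admits a lattice. Then $H^i(X,\V)=0$ for $i\geq 2$, and $H^1(X,\V)$ is infinite dimensional.
\end{theorem}

For constant coefficients, the cohomology of affine spaces and of Stein spaces was computed in terms of differential forms in \cite{CN}, \cite{LB} and \cite{CDN}. In Theorem~\ref{thm:cohintro} the representation of $\pi_1^{\alg}(X)$ is arbitrary. It need not descend to a discretely valued field, and no de Rham condition is imposed.

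\medskip
\noindent
\textbf{Why the whole Fargues--Fontaine curve is needed.} Differential forms enter through a single point of the Fargues--Fontaine curve, the one with residue field $C$. Let $\gamma_0$ be the monodromy of $\V$ around a puncture and let $q=[\epsilon]$ be Fontaine's element. The classes we find come from the zeros of the functions $\det(q^a\gamma_0-1)$, for $a\in\Q$. If no eigenvalue of $\gamma_0$ is a root of unity, all these zeros lie at other untilts of $C^\flat$. There are infinitely many of them, and so we meet a problem of small divisors.

\medskip
\noindent
\textbf{Idea of proof.} Near a puncture we pass to the Kummer tower, where a local system becomes a $\varphi$-module with the action of a single element $\gamma$. In \S\ref{sec:kummer} we choose a fundamental domain for $\varphi$ whose boundary stays away from all the zeros above. In \S\ref{sec:coh} we invert $\gamma-1$ on polar parts along this boundary, by a perturbation argument of the kind used in the Tate--Sen method, cf.\ \cite{CC}. This gives Theorem~\ref{thm:cohintro}. With it one can add any unipotent radical to a reductive monodromy group, as Serre does for normal $p$-subgroups in \cite{Ser}. When $n(X)\geq 2$, the reductive part is supplied by $\pi_1^{\alg}(X)$. On $\A^1$ and $\Gm$ it is not, and in \S\ref{sec:GH} we obtain it by moving a product of Gross--Hopkins lines into general position. That general position forces large monodromy is an idea used for filtered isocrystals by Chen \cite{Chen}. The proof is completed in \S\ref{sec:main}.

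\medskip
\noindent
\textbf{Notations and conventions.} We regard $\Qbar$ as a subfield of $C$, and of $B_{\dR}^+=B_{\dR}^+(C)$ by Hensel's lemma. Valuations are normalized by $v(p)=1$. The letter $E$ denotes a finite extension of $\Q_p$, which we enlarge when convenient.

From now on a curve is identified with its analytification, and cohomology is taken on the v-site of \cite{Sch}. An $E$-local system is a sheaf of $\underline E$-modules locally isomorphic to $\underline E^d$. On a connected curve these form a Tannakian category, equivalent to that of continuous representations of $\pi_1$, cf.\ \cite[Theorem 4.2]{dJ} and \cite[\S8.4, \S9.1]{KL}.

Fix an isomorphism $a\mapsto\zeta^a$ from $\Q/\Z$ to the roots of unity in $C$. For $a\in\Q$, let $\epsilon^a=(\zeta^a,\zeta^{a/p},\dots)\in\O_{C^\flat}$ and $q^a=[\epsilon^a]$. Put $\varpi=\epsilon-1$ and $t=\log q$. Then $\varphi(q^a)=q^{pa}$, and $q^a\equiv\zeta^a$ modulo $t$ in $B_{\dR}^+$.

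\section{Local systems over Kummer towers}\label{sec:kummer}

Let $s$ be a rational number with $\frac1{p-1}<s<\frac p{p-1}$, to be specified in \S\ref{sec:small}, and put $I=[s,ps]$ and $J=[s,s]$. For an affinoid perfectoid space $T$ over $C$, let $\FF_T=Y_T/\varphi^{\Z}$ be the relative Fargues--Fontaine curve. For $*\in\{I,J\}$, let $\B_*(T)$ be the ring of functions on the affinoid of $Y_T$ where $v([\varpi])\in *$. Then $\FF_T$ is obtained by gluing the two ends of the affinoid for $I$, and we have two maps $\varphi,1\colon\B_I\to\B_J$. On this affinoid, $t$ cuts out the divisor $T$, which misses both ends. In particular $\B_I/t^k=\B_{\dR}^+/t^k$. We write $B_*=\B_*(\Spa C)$, with its supremum norm $\|\cdot\|$. We will use the following facts.

\begin{theorem}\label{thm:recall}
\begin{enumerate}
\item $\B_I$ and $\B_J$ are v-sheaves with no higher cohomology on affinoid perfectoid spaces, and the sequence $0\to\underline{\Q_p}\to\B_I\xrightarrow{\varphi-1}\B_J\to0$ is exact. It stays exact on sections over $\Spa C$.
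\item The functor $\V\mapsto\V\otimes\O$ is an exact tensor equivalence from $\Q_p$-local systems on $T$ to vector bundles on $\FF_T$ which are trivial at every geometric point of $T$. For any vector bundle on $\FF_T$, the set of points of $T$ where it is geometrically trivial is open.
\item If $T$ is a geometric point, every vector bundle on $\FF_T$ is a direct sum of stable bundles $\O(\lambda)$ with $\lambda\in\Q$. The ring $B_I$ is a principal ideal domain and embeds in $B_J$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) see \cite[Propositions II.2.1 and II.2.5]{FS}. Part (2) is due to Kedlaya--Liu \cite{KL}, cf.\ \cite[Theorem II.2.19 and Corollary II.2.20]{FS}. For (3) see \cite[Th\'eor\`eme 8.2.10 and \S2.5]{FF}.
\end{proof}

Since $B_I$ contains the maximal unramified extension of $\Q_p$, \textit{every nonzero $B_I$-module is infinite dimensional over $\Q_p$}.

Let $D$ be the closed unit disc with coordinate $z$, and $D^*=D\setminus\{0\}$. Let $\Delta$ be one of $D$, $D^*$, $\A^1$, $\Gm$, and let $\widetilde\Delta$ be the perfectoid space obtained by adjoining $z^a$ for all $a\in\Q_{>0}$. The group $\Gamma=\widehat\Z$ acts on it, with generator $\gamma$ given by $\gamma(z^a)=\zeta^az^a$. We put
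$$
\Delta^{\log}=[\widetilde\Delta/\Gamma].
$$
The map $\Delta^{\log}\to\Delta$ is an isomorphism away from $0$. Let $Z^a=[(z^a,z^{a/p},\dots)]$, so that $\gamma(Z^a)=q^aZ^a$ and $\varphi(Z^a)=Z^{pa}$.

\begin{lemma}\label{lem:series}
The ring $\B_*(\widetilde\Delta)$ consists of the series $f=\sum_{a\in\Q}f_aZ^a$ with $f_a\in B_*$, and with $a\geq0$ if $0\in\Delta$, such that $\|f_a\|\rho^a\to0$ outside finite sets of indices. Here $\rho$ runs over $(0,1]$ if $\Delta\subset D$, and over $(0,\infty)$ otherwise.
\end{lemma}
\begin{proof}
Over a closed disc or annulus centred at $0$, the integral ring of the tilt is the completed free $\O_{C^\flat}$-module on the monomials, rescaled to have norm one. Its ring of Witt vectors is therefore the completed free $W(\O_{C^\flat})$-module on their Teichm\"uller lifts, and these lifts form a Banach basis of $\B_*$ over $B_*$. Now exhaust $\Delta$ by such discs or annuli.
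\end{proof}

For a $\Q_p$-local system $\V$ on $\Delta^{\log}$, put $\M_*(\Delta)=H^0(\widetilde\Delta,\V\otimes\B_*)$. The action of $\gamma$ on it is $B_*$-linear. We have the following form of the complex of Herr \cite{Herr}.

\begin{lemma}\label{lem:herr}
Functorially in $\Delta$, the complex $\RG(\Delta^{\log},\V)$ is the fibre of
$$
\varphi-1\colon\ [\M_I(\Delta)\xrightarrow{\gamma-1}\M_I(\Delta)]\longrightarrow[\M_J(\Delta)\xrightarrow{\gamma-1}\M_J(\Delta)].
$$
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:recall}(1), it suffices to show that the two brackets compute $\RG(\Delta^{\log},\V\otimes\B_*)$. Let $T\subset\widetilde\Delta$ be the preimage of a closed disc or annulus. By Theorem~\ref{thm:recall}, the sheaf $\V\otimes\B_*$ on $T$ comes from a finite projective $\B_*(T)$-module and is acyclic. So its cohomology on $[T/\Gamma]$ is the continuous cohomology of $\widehat\Z$ in a $\Q_p$-Banach space, which is computed by $\gamma-1$. As $T$ grows the restriction maps have dense image, so there is no $\varprojlim^1$.
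\end{proof}

\subsection{Small divisors}\label{sec:small}
Let $V_0$ be a $\Q_p$-vector space of finite dimension $d\geq1$, and let $\gamma_0$ be an automorphism which lies in a compact subgroup of $\mathrm{GL}(V_0)$. Its eigenvalues $\lambda$ are units. Whenever $\gamma_0$ is given, we choose $s$ so that
$$
s\notin v(\log\lambda)+\Z\quad\text{for every eigenvalue $\lambda$ which is not a root of unity.}
$$
This excludes only finitely many values. Choose an integer $\kappa\geq 1$ prime to $p$ with $v(\lambda^\kappa-1)>0$ for all $\lambda$. For $a\in\Q$, and $a\neq0$ in the second formula, put
$$
L_a=q^a\gamma_0-1,\qquad
w(a)=\begin{cases}|a|_p^{-1}&\text{if }\kappa a\in\Z,\\ 1&\text{otherwise.}\end{cases}
$$
Note that $1\leq w(a)\leq\max(1,\kappa|a|_\infty)$.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item There is a constant $c$ such that for all $a\neq0$, the operator $L_a$ is invertible on $V_0\otimes B_J$ and $\|L_a^{-1}\|\leq c\,w(a)^d$. In particular $L_a$ is injective on $V_0\otimes B_I[1/t]$.
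\item There are both positive and negative $a$ for which $L_a$ is not surjective on $V_0\otimes B_I$. If $1$ is an eigenvalue of $\gamma_0$, every integer $a$ has this property.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P(x)=\det(x\gamma_0-1)\in\Z_p[x]$, so that $\det L_a=P(q^a)$. The leading and constant coefficients of $P$ are units. Let $k$ be the residue field of $C$.

(1) If $\kappa a\notin\Z[1/p]$, the image of $q^a$ in $k$ is not a $\kappa$-th root of unity, so $P(q^a)$ is a unit of $W(\O_{C^\flat})$. For the other $a$ we estimate $P(q^a)$ at a rank one point $y$ of $\Spa B_J$. We have $q^{1/p}-1\equiv[\varpi^{1/p}]$ modulo $p$, so at $y$
$$
v(q^{1/p}-1)=\frac sp\in\Big(\frac1{p(p-1)},\frac1{p-1}\Big).
$$
In this range the term of degree $p$ dominates the series for $\log q^{1/p}$. Hence $t=p\log q^{1/p}$ has valuation $s$ at $y$. If $v(\lambda q^a-1)>2$, then by the choice of $s$
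$$
v(\lambda q^a-1)=v(\log\lambda+at)\leq v(a)+s.
$$
Thus $|P(q^a)|_y\geq\min(p^{-2},p^{-s}|a|_p)^d$ for every $y$. Since $|a|_p>1$ when $\kappa a\in\Z[1/p]\setminus\Z$, the claim follows from Cramer's rule.

(2) We need $P(q^a)$ to be a non-unit of $B_I$. If some $\zeta^a$ is a root of $P$, then $t$ divides $P(q^a)$, and we may change $a$ by any integer. Suppose now that no root of unity is a root of $P$. Choose $a\neq 0$ of the desired sign such that the image of $\zeta^a$ in $k$ is a root of $P$. The image of $q^a$ in $W(k)$ is a root of unity, so the image of $P(q^a)$ is a nonzero non-unit. Moreover $p\nmid P(q^a)$, because $\epsilon^a$ is transcendental over $\mathbb F_p$. So $P(q^a)$ is primitive of positive degree. By \cite[\S2.4]{FF} such an element is a product of primitive elements of degree one, and so it vanishes at a point of $Y_{\Spa C}$. A Frobenius translate of this point lies in $\Spa B_I$. Therefore $P(q^{p^ja})$ is a non-unit of $B_I$ for some $j\in\Z$.
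\end{proof}

\section{Cohomology of local systems with a lattice}\label{sec:coh}

\begin{theorem}\label{thm:coh}
Let $X$ be a smooth connected affine curve over $C$, let $\T$ be a nonzero $\Z_p$-local system on $X$, and let $\V=\T[1/p]$. Then $H^i(X,\V)=0$ for $i\geq2$, and $H^1(X,\V)$ is infinite dimensional.
\end{theorem}

The theorem rests on two local statements. The first says that $D^{\log}$ and $D^*$ have the same integral cohomology. The second measures the difference with rational coefficients. Let $D_N$ be the disc with coordinate $z^{1/N}$.

\begin{lemma}\label{lem:purity}
Let $\T$ be a $\Z_p$-local system on $D^*$ such that each $\T/p^k$ extends to a local system on some $D_N$. Then $\T$ extends to $D^{\log}$, and $\RG(D^{\log},\T)\simeq\RG(D^*,\T)$. If $\T$ comes from $D$, the cone of $\RG(D,\T)\to\RG(D^{\log},\T)$ is $\T_0(-1)[-1]$, where $\T_0$ is the fibre at $0$.
\end{lemma}

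\begin{proposition}\label{prop:local}
Let $\V$ be a nonzero $\Q_p$-local system on $D^{\log}$. After shrinking $D$, the cone of $\RG(D^{\log},\V)\to\RG(D^*,\V)$ has cohomology only in degree $1$, and this cohomology is infinite dimensional.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Choose small disjoint closed discs around the punctures. Let $\mathfrak X$ be the stack obtained by gluing a copy of $D^{\log}$ to $X$ along $D^*$ at each puncture. By \cite{Lut} the local system $\T$ is algebraic, so Abhyankar's lemma shows that Lemma~\ref{lem:purity} applies. Hence $\T$ extends to $\mathfrak X$, and $\RG(\mathfrak X,\T)\simeq\RG(X,\T)$ by Mayer--Vietoris.

In characteristic $0$, higher direct images of constructible torsion sheaves commute with analytification, also for $p$-torsion \cite{Ber}. So $\RG(X,\T)$ is the algebraic \'etale cohomology of an affine curve, and it vanishes in degrees $\geq2$. Unlike $X$, the stack $\mathfrak X$ is quasi-compact: it is covered by one affinoid and the copies of $D^{\log}$, with affinoid intersections. Thus its cohomology commutes with inverting $p$, and $H^i(\mathfrak X,\V)=0$ for $i\geq2$.

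By Mayer--Vietoris again, the cone of $\RG(\mathfrak X,\V)\to\RG(X,\V)$ is the sum of the cones in Proposition~\ref{prop:local}. There is at least one puncture, so the long exact sequence gives the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:purity}]
The extension of $\mathcal F=\T/p^k$ to $D_N$ is unique, hence equivariant. So $\T$ extends to $D^{\log}$. Since $\widetilde D=\varprojlim D_N$, we have by \cite[\S14]{Sch}
$$
\RG(D^{\log},\mathcal F)=\varinjlim_N\RG(\mu_N,\RG(D_N,\mathcal F)).
$$
The same formula with $D_N^*$ in place of $D_N$ computes $\RG(D^*,\mathcal F)$. By the comparison theorem \cite{Ber} for $\Gm\subset\A^1$, the cone of $\RG(D_N,\mathcal F)\to\RG(D_N^*,\mathcal F)$ is $\mathcal F_0(-1)[-1]$. On these cones the transition maps are multiplication by the degree, so the limit is zero. Now take the inverse limit over $k$. The last assertion follows from the case $N=1$.
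\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $V_0$ be the fibre of $\V$ at the origin of $\widetilde D$, and let $\gamma_0$ be the action of $\gamma$ on it. We use the notation of \S\ref{sec:small}.

Shrinking $D$ makes any given element of $\B_I(\widetilde D)$ with zero constant term as small as we wish. The module $\M_I(D)$ is finite projective, with fibre $V_0\otimes B_I$ at the origin. Lift the identity of this fibre to maps
$$
V_0\otimes\B_I(\widetilde D)\to\M_I(D)\to V_0\otimes\B_I(\widetilde D).
$$
After shrinking, the composite is invertible, and then both maps are isomorphisms for reasons of rank. In the resulting basis, $\gamma$ acts through a matrix $\gamma_0+\sum_{b>0}R_bZ^b$. Shrinking again, we may assume that $\|R_b\|\leq1/(2c)$ for all $b$.

Let $Q_*=\M_*(D^*)/\M_*(D)$. By Lemma~\ref{lem:series}, this is the space of series $\sum_{a<0}f_aZ^a$ with $f_a\in V_0\otimes B_*$ and $\|f_a\|\rho^a\to0$ for all $\rho\in(0,1]$. On it we have $\gamma-1=L+R$, where
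$$
L(vZ^a)=(L_av)Z^a,\qquad R(vZ^a)=\sum_{0<b<-a}q^a(R_bv)Z^{a+b}.
$$

We claim that $\gamma-1$ is bijective on $Q_J$. The operator $L$ is bijective by Lemma~\ref{lem:small}(1), since $w(a)$ grows at most linearly. The numbers $\|L_a^{-1}\|$ may be unbounded, so to treat $R$ as a perturbation we introduce the weights
$$
\beta(a)=\prod_{a\leq b<0}w(b)^d=\big|\lfloor-\kappa a\rfloor!\big|_p^{-d}\leq p^{-d\kappa a}\qquad(a<0).
$$
They grow at most exponentially. So the norms $\|f\|_\rho=\sup_a\|f_a\|\beta(a)\rho^a$, for $\rho\in(0,1]$, define the topology of the Fr\'echet space $Q_J$. For $a<a'<0$ we have $w(a)^d\beta(a')\leq\beta(a)$ and $\rho^{a'}\leq\rho^a$. As $R$ strictly raises exponents, it follows that
$$
\|RL^{-1}f\|_\rho\leq\tfrac12\|f\|_\rho\quad\text{for all }\rho.
$$
Hence $\gamma-1$ has the inverse $L^{-1}\sum_{k\geq0}(-RL^{-1})^k$, which proves the claim.

By Lemma~\ref{lem:herr} and the claim, the cone in question is $[Q_I\xrightarrow{\gamma-1}Q_I]$, in degrees $0$ and $1$. This map is injective because $Q_I\subset Q_J$. Its cokernel is a $B_I$-module, so it remains to see that it is nonzero. By Lemma~\ref{lem:small}(2), choose $a<0$ and $v\in V_0\otimes B_I$ outside $L_a(V_0\otimes B_I)$. By the formula for the inverse, the unique $f\in Q_J$ with $(\gamma-1)f=vZ^a$ has $f_a=L_a^{-1}v$. So $f\notin Q_I$.
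\end{proof}

\section{Local systems without a lattice on $\A^1$ and $\Gm$}\label{sec:GH}

\subsection{Gross--Hopkins lines in general position}
To reach disconnected groups on $\Gm$, we must keep track of an outer automorphism.

\begin{definition}
A standard pair $(S,\sigma)$ is a finite product of pairs $(S_i,\sigma)$ of the following form. We have $S_i=H^k$ with $H$ split, simply connected and almost simple over $\Q_p$, and
$$
\sigma(x_1,\dots,x_k)=(\sigma_0(x_k),x_1,\dots,x_{k-1}),
$$
where $\sigma_0$ is a diagram automorphism of $H$. In one case we use a different $\Q_p$-form: if $H=\SL_3$ and $\sigma_0\neq1$, we take $\sigma_0(x)=\Omega^{-1}(x^{\mathsf T})^{-1}\Omega$ with $\Omega=\mathrm{diag}(-p,1,1)$.
\end{definition}

Every automorphism of a simply connected semisimple group over $\Qbar$ comes from a standard pair, up to an inner automorphism.

Fix a standard pair. Let $m_i$ be the order of $\sigma$ on $S_i$, put $\eta_i=\zeta^{-1/m_i}$, and let $\mathfrak p_i$ be the $\eta_i$-eigenspace of $\sigma$ on $\mathfrak s_i=\mathrm{Lie}(S_i)\otimes\Qbar$. Let $K=\prod K_i$ be the identity component of $S^\sigma$. Then $K_i$ is almost simple, $\mathfrak p_i$ is a nontrivial irreducible representation of $K_i$, and $\mathfrak p_i$ generates the Lie algebra $\mathfrak s_i$. Indeed, projection to the first factor identifies each eigenspace of $\sigma$ with an eigenspace $\mathfrak h_j$ of $\sigma_0$. By \cite[\S8.3]{Kac}, the algebra $\mathfrak h_0$ is simple, each $\mathfrak h_j$ is a nontrivial irreducible $\mathfrak h_0$-module, and $[\mathfrak h_1,\mathfrak h_j]=\mathfrak h_{j+1}$.

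We use the nilpotent element
$$
e_*=\begin{pmatrix}-p&\sqrt p\\-p\sqrt p&p\end{pmatrix}\in\mathfrak{sl}_2(\Qbar).
$$
Its kernel is spanned by $v_1=(1,\sqrt p)^{\mathsf T}$, so it is not defined over $\Q_p$.

\begin{lemma}\label{lem:sl2}
There are commuting homomorphisms $\phi_1,\dots,\phi_l\colon\SL_2\to S$ over $\Q_p$ such that each $\mathfrak p_i$ contains a nonzero linear combination $e_i^0$ of the $d\phi_j(e_*)$.
\end{lemma}
\begin{proof}
We treat each $S_i$ separately. Outside the exceptional case for $\SL_3$, there is a simple root whose $\sigma$-orbit consists of $m_i$ pairwise non-adjacent simple roots. If $\sigma_0\neq 1$, take an end node of the diagram which is moved by $\sigma_0$. Let $\phi$ be the corresponding root homomorphism. We use the $\sigma^j\phi$ for $0\leq j<m_i$, and $e_i^0=\sum_j\eta_i^{-j}\sigma^jd\phi(e_*)$.

In the exceptional case, let $\phi$ be the upper left block in the first factor. With $v=(1,\sqrt p,0)^{\mathsf T}$ we have $d\phi(e_*)=vv^{\mathsf T}\Omega$, and $\sigma_0$ multiplies this matrix by $-1=\eta_i^k$. So the same formula works with $0\leq j<k$.
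\end{proof}

For a $\Q_p$-vector space $W$, a $\B_{\dR}^+(T)$-lattice in $W\otimes\B_{\dR}(T)$ defines a modification of the trivial bundle $W\otimes\O$ on $\FF_T$, by Beauville--Laszlo gluing. We write $\Gr_S$ for the $B_{\dR}^+$-affine Grassmannian of $S$, cf.\ \cite[\S19]{SW}.

\begin{lemma}\label{lem:generic}
There is $h\in K(B_{\dR}^+)$ with the following two properties.
\begin{enumerate}
\item Its image $\bar h\in K(C)$ lies on no proper subvariety defined over $\Qbar$.
\item Put $e_i=\Ad(h)e_i^0$. For every representation $W$ of $S$, every geometric point $T$ over $C$ and all $x_i\in\B_{\dR}^+(T)$, the modification defined by the lattice $\exp(\sum_ix_ie_i/t)(W\otimes\B_{\dR}^+(T))$ is a trivial bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
We first recall the Gross--Hopkins family in terms of bundles. Choose $v_2\in\Qbar^2$ with $e_*v_2=v_1$, and let $\Lambda^+$ be the lattice spanned by $v_1/t$ and $v_2$. It defines a bundle of degree $1$ containing $\O^2$, which is either $\O(1/2)$ or $\O\oplus\O(1)$. In the second case, projection to $\O$ would give a nonzero $\Q_p$-linear form killing $v_1$. So the bundle is $\O(1/2)$.

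The sublattices of colength one in $\Lambda^+$ are parametrized by $\PP^1$, and they define a map $\PP^1\to\Gr_{\SL_2}$. Each gives a bundle of rank $2$ and degree $0$ with slopes at most $1/2$, hence a trivial bundle. The lattice $\exp(xe_*/t)(\B_{\dR}^+)^2$ is spanned by $v_1$ and $v_2+xv_1/t$, so it belongs to this family.

The $\phi_j$ now give a map $\iota\colon(\PP^1)^l\to\Gr_S$ whose image contains all the points $\exp(\sum x_ie_i^0/t)$. Every representation of $\SL_2^l$ is a summand of a sum of tensor products of the standard ones. So the modifications defined by $\iota$ are pointwise trivial.

Since $K$ is semisimple, there are nilpotent elements $n_j\in\mathrm{Lie}(K)\otimes\Qbar$ such that $(b_j)\mapsto\prod_j\exp(b_jn_j)$ is a dominant map to $K$. The field $C$ has infinite transcendence degree over $\Qbar$, so we can choose $b_j\in B_{\dR}^+$ with algebraically independent images in $C$. For $\tau\in\Z_p$ put $h(\tau)=\prod_j\exp(\tau b_jn_j)$. It satisfies (1) whenever $\tau\neq0$.

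As $h(\tau)$ is polynomial in $\tau$, we get a map $h\cdot\iota\colon\underline{\Z_p}\times(\PP^1)^l\to\Gr_S$. Fix a faithful representation of $S$. The locus where the associated modification is trivial is open by Theorem~\ref{thm:recall}(2), and it contains $\{0\}\times(\PP^1)^l$. By quasi-compactness it contains $\{\tau\}\times(\PP^1)^l$ for some $\tau\neq0$. Tensor constructions and direct summands then give triviality for all $W$. Take $h=h(\tau)$. Since $h$ preserves $W\otimes\B_{\dR}^+$, the lattice in (2) is the translate by $h$ of a point in the image of $\iota$.
\end{proof}

Now let $W$ be a representation of $S$ over $\Q_p$. Let $\gamma_0$ be an automorphism of $W$ which lies in a compact subgroup and satisfies $\gamma_0x\gamma_0^{-1}=\sigma(x)$ on $W$ for all $x\in S$. We let $\Gamma$ act on $W$ through $\gamma\mapsto\gamma_0$, and put
$$
F=\exp\Big(\sum_iZ^{1/m_i}e_i/t\Big).
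$$
The $e_i$ are commuting nilpotent elements. So $F$ and $F^{-1}$ are finite sums of nonnegative powers of $Z$, with coefficients in $\End(W)\otimes B_{\dR}$ and constant term $1$.

The lattice $F(W\otimes\B_{\dR}^+)$ on $\widetilde{\A}^1$ depends only on the $Z^{1/m_i}$ modulo $t$, that is, on the functions $z^{1/m_i}$. Hence it is stable under an open subgroup of $\Gamma$. It is also stable under $\gamma$, since $\sigma(e_i)=\eta_ie_i$ and $\eta_iq^{1/m_i}\equiv1$ modulo $t$. By Lemma~\ref{lem:generic} and Theorem~\ref{thm:recall}(2), it defines a local system
$$
\V(W,\gamma_0)\quad\text{on }(\A^1)^{\log},
$$
and in particular on $\Gm$. This construction is an exact tensor functor. If $S$ acts trivially on $W$, we get the Kummer local system attached to $\gamma_0$. If $\sigma=1$ and $\gamma_0=1$, all $m_i$ equal $1$ and the local system is already defined on $\A^1$.

\subsection{Their cohomology}

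\begin{proposition}\label{prop:GH}
Let $\V=\V(W,\gamma_0)$ with $W\neq0$.
\begin{enumerate}
\item Every section of $\V$ over $\Gm$ is a section of $\V(W^S,\gamma_0)$.
\item $H^2(\Gm,\V)=0$, and $H^1(\Gm,\V)$ is infinite dimensional.
\item If $\sigma=1$ and $\gamma_0=1$, then (2) also holds on $\A^1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Delta$ be $\Gm$ or $\A^1$, write $\M_*=\M_*(\Delta)$, and apply \S\ref{sec:small} with $V_0=W$. By construction $\M_J=W\otimes\B_J(\widetilde\Delta)$, and
$$
\M_I=\{f\in W\otimes\B_I(\widetilde\Delta)[1/t]\ \mid\ \text{all coefficients of }F^{-1}f\text{ lie in }W\otimes B_{\dR}^+\}.
$$
On both modules, $\gamma-1$ acts on the coefficient of $Z^a$ by $L_a$. Approximate the coefficients of $F$ $t$-adically by elements of $\End(W)\otimes B_I[1/t]$. This gives a finite sum $F'$ of nonnegative powers of $Z$, with constant term $1$, such that $F'vZ^a\in\M_I$ for all $v\in W\otimes B_I$ and $a\geq0$.

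(1) A section is an element $f\in\M_I$ fixed by $\gamma$ and $\varphi$. By Lemma~\ref{lem:small}(1) we have $f=f_0$. The constant term of $F^{-1}f$ shows that $f_0\in W\otimes B_I$, and then $f_0\in W$ by $\varphi$-invariance.

Suppose that $f_0\notin W^S$. Among the indices $i$ with $\mathfrak s_if_0\neq0$, let $\Sigma$ be the set of those for which $m_i$ takes its largest value $m$. The coefficient of $Z^{1/m}$ in $F^{-1}f_0$ is $-\sum_{i\in\Sigma}e_if_0/t$, and it has no pole. Thus
$$
\Big(\Ad(\bar h)\sum_{i\in\Sigma}e_i^0\Big)f_0=0\quad\text{in }W\otimes C.
$$
By Lemma~\ref{lem:generic}(1), this identity holds with $\bar h$ replaced by any point of $K$. The $\mathfrak p_i$ are pairwise non-isomorphic irreducible representations of $K$, so $\mathfrak p_if_0=0$ for $i\in\Sigma$. Since $\mathfrak p_i$ generates $\mathfrak s_i$, this is a contradiction.

(2) We prove the statement on $\Delta^{\log}$ for both choices of $\Delta$. Lemma~\ref{lem:herr} gives an exact sequence
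\begin{equation}\label{eq:les}
H^1(\Delta^{\log},\V)\to\M_I/(\gamma-1)\xrightarrow{\varphi-1}\M_J/(\gamma-1)\to H^2(\Delta^{\log},\V)\to0.
\end{equation}
By Lemmas~\ref{lem:series} and~\ref{lem:small}(1), taking the constant term identifies $\M_J/(\gamma-1)$ with $(W/(\gamma_0-1))\otimes B_J$. The middle map then sends $f$ to $(\varphi-1)f_0$. The elements $F'v$ have arbitrary constant term $v\in W\otimes B_I$, and $\varphi-1\colon B_I\to B_J$ is surjective. So $H^2$ vanishes.

The classes of the $f\in\M_I$ with $f_0=0$ form a $B_I$-module in the kernel of the middle map. It suffices to show that this module is nonzero. Choose $a>0$ as in Lemma~\ref{lem:small}(2), and $v\in W\otimes B_I$ outside the image of $L_a$. If $1$ is an eigenvalue of $\gamma_0$, take $a$ larger than all exponents in $F^{-1}$. Suppose that $F'vZ^a=(\gamma-1)f$ with $f\in\M_I$. Then $L_af_a=v$, and $f_b=0$ for all nonzero $b<a$. Moreover $f_0=0$ unless $1$ is an eigenvalue. In either case the coefficient of $Z^a$ in $F^{-1}f$ is $f_a$. Hence $f_a\in W\otimes B_I$, contrary to the choice of $v$.

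(3) The local system $\V$ has a lattice on a small closed disc around $0$. The last part of Lemma~\ref{lem:purity} and Mayer--Vietoris give an exact sequence
$$
0\to H^1(\A^1,\V)\xrightarrow{\alpha}H^1((\A^1)^{\log},\V)\to W(-1)\to H^2(\A^1,\V)\to0,
$$
where we used the vanishing of $H^2((\A^1)^{\log},\V)$. So $H^1(\A^1,\V)$ is infinite dimensional.

Restriction to the origin gives a map $H^1((\A^1)^{\log},\V)\to H^1(\Gamma,W)=W$, which kills the image of $\alpha$. In terms of \eqref{eq:les} it is $f\mapsto f_0$. It is surjective, since for $v\in W$ the class of $F'v$ is killed by $\varphi-1$. Thus the cokernel of $\alpha$ has dimension at least $\dim W$, which forces $H^2(\A^1,\V)=0$.
\end{proof}

\section{Monodromy groups of affine curves}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected affine curve over $C$. A linear algebraic group $G$ over $\Qbar$ occurs on $X$ if and only if $G/u(G)$ has a Zariski dense subgroup generated by $n(X)$ elements.
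\end{theorem}

We need one more lemma for each direction.

\begin{lemma}\label{lem:torus}
Let $X$ be $\A^1$ or $\Gm$, and let $A$ be a linear algebraic group over $E$ such that $A^0$ is a torus. Every continuous homomorphism $\pi_1(X)\to A(E)$ factors through $\pi_1^{\alg}(X)$.
\end{lemma}
\begin{proof}
By \cite{Lut}, all finite \'etale covers of $X$ are algebraic. So it suffices to show that the image is relatively compact. Connected finite \'etale covers of $X$ are isomorphic to $X$, so after enlarging $E$ we may assume that $A$ is a split torus. It remains to show that every continuous homomorphism $\pi_1(X)\to\Z$ is trivial. By \cite[Theorem 2.10]{dJ}, it defines a $\Z$-torsor which, locally on the Berkovich space of $X$, is a disjoint union of finite \'etale covers. As $\Z$ is torsion free, this torsor is a topological covering. The Berkovich space of $X$ is contractible, so the torsor is trivial.
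\end{proof}

\begin{lemma}\label{lem:unipotent}
Let $G=U\rtimes M$, with $U$ unipotent and $M^0$ reductive, and let $\rho\colon\pi_1(X)\to M(E)$ be continuous with Zariski dense image. Assume that for every nonzero representation $W$ of $M$ over a finite extension of $E$, the associated local system $W_\rho$ has $H^2(X,W_\rho)=0$ and $\dim H^1(X,W_\rho)=\infty$. Then, after enlarging $E$, the map $\rho$ lifts to a continuous homomorphism $\pi_1(X)\to G(E)$ with Zariski dense image.
\end{lemma}
\begin{proof}
Let $U_\rho$ be the twist of the sheaf of groups $\underline{U(E)}$ by $\rho$. A $U_\rho$-torsor on $X$ gives a lift of $\rho$. Write the vector group $W=U/[U,U]$ as $\bigoplus_jW_j^{\oplus k_j}$, with the $W_j$ absolutely irreducible and pairwise non-isomorphic. Choose
$$
\xi\in H^1(X,W_\rho)=\bigoplus_jH^1(X,W_{j,\rho})^{\oplus k_j}
$$
such that for each $j$ its $k_j$ components are linearly independent over $E$. The obstructions to lifting $\xi$ along the lower central series of $U$ lie in groups $H^2$ which vanish by assumption. So $\xi$ lifts to a $U_\rho$-torsor. Let $H\subset G$ be the Zariski closure of the image of the resulting homomorphism. It surjects onto $M$.

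The image of $H\cap U$ in $W$ is an $M$-stable subspace. If it is proper, it is killed by an equivariant surjection $W\to W_j$. The image of $H$ in $W_j\rtimes M$ is then a complement to $W_j$, and it is conjugate to $M$ because $M$ is linearly reductive. So the image of $\xi$ in $H^1(X,W_{j,\rho})$ vanishes, which contradicts linear independence. Thus $H\cap U$ surjects onto $U/[U,U]$. As $U$ is nilpotent, we get $H\supset U$ and $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=n(X)$. Choose a Levi decomposition $G=U\rtimes M$, cf.\ \cite{Mos}, and let $M'$ be the derived group of $M^0$. Then $u(G)=U\rtimes M'$, and the identity component of $A=G/u(G)=M/M'$ is a torus.

Suppose that $G$ occurs on $X$. Then so does $A$. If $n\leq1$, the condition follows from Lemma~\ref{lem:torus}. If $n\geq2$, the finite group $A/A^0$ is a quotient of $\pi_1^{\alg}(X)$ by \cite{Lut}. So it is generated by $n$ elements, and the condition follows from Lemma~\ref{lem:dense}.

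Conversely, suppose that the condition holds. It suffices to find $\rho\colon\pi_1(X)\to M(E)$ as in Lemma~\ref{lem:unipotent}.

Let $n\geq2$. By Lemma~\ref{lem:dense}, there is a continuous homomorphism from the free profinite group $\pi_1^{\alg}(X)$ to $M(E)$ with Zariski dense image. Let $\rho$ be its composite with $\pi_1(X)\to\pi_1^{\alg}(X)$, which has dense image. Every $W_\rho$ has a lattice, so Theorem~\ref{thm:coh} applies.

Let $n=1$, so that $X=\Gm$. Then $A$ is commutative with cyclic component group, so $A\simeq\Gm^k\times\mu_N$. Using multiplicatively independent units and a primitive $N$-th root of unity, we find an element of $A(E)$ which generates a Zariski dense and relatively compact subgroup. Lift it to $\gamma_0\in M(E)$. After multiplying $\gamma_0$ by an element of $M'$, we may assume that there is a standard pair $(S,\sigma)$ such that $S_E$ is the simply connected cover of $M'$ and conjugation by $\gamma_0$ induces $\sigma$. A power of $\gamma_0$ lies in the centre of $M^0$, which maps to $A$ with finite kernel. Hence $\gamma_0$ lies in a compact subgroup.

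The exact tensor functor $W\mapsto\V(W,\gamma_0)$ on $E$-representations of $M$ gives, after enlarging $E$, a continuous homomorphism $\rho\colon\pi_1(\Gm)\to M(E)$. It satisfies the cohomological assumption by Proposition~\ref{prop:GH}(2). Let $H$ be the Zariski closure of its image. Representations of $A$ give Kummer local systems, so $H$ surjects onto $A$.

By Chevalley's theorem, $H$ is the stabilizer of a line $\ell$ in some representation $W$ of $M$. By Lemma~\ref{lem:torus}, the rank one local system defined by $\ell$ is the Kummer local system of some $\lambda\in\O_E^\times$. So $\ell$ defines a nonzero section of $\V(W,\lambda^{-1}\gamma_0)$ over $\Gm$, and Proposition~\ref{prop:GH}(1) gives $\ell\subset W^S$. Therefore $M'\subset H$, and $H=M$.

Finally let $n=0$, so that $X=\A^1$ and $M=M'$. Repeat the last construction with $\sigma=1$ and $\gamma_0=1$. The homomorphism $\rho$ is now defined on $\pi_1(\A^1)$, and already its restriction to $\pi_1(\Gm)$ has Zariski dense image. The cohomological assumption holds by Proposition~\ref{prop:GH}(3).
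\end{proof}

\appendix

\section{Dense subgroups of reductive groups}

Generation results of the following kind are standard. We give a proof because we need disconnected groups and bounded generators.

\begin{lemma}\label{lem:dense}
Let $M$ be a linear algebraic group over $\Qbar$ with $M^0$ reductive. Suppose that $M/M^0$ is generated by $n\geq2$ elements. Then for some $E$, there are $n$ elements of a compact subgroup of $M(E)$ which generate a Zariski dense subgroup.
\end{lemma}
\begin{proof}
By \cite[Lemme 5.11]{BS}, some finite subgroup $\Phi$ meets every component of $M$. Choose $f_1,\dots,f_n\in\Phi$ generating $M/M^0$, and consider the irreducible variety $\mathcal X=\prod f_iM^0$.

Let $\overline M$ be a quotient of $M$. Fix a finite dimensional space of functions on $\overline M$. The condition that no nonzero function in this space vanishes on the subgroup generated by a tuple is Zariski open on $\mathcal X$. So if one tuple, over any extension field, generates a dense subgroup of $\overline M$, then so do all tuples outside countably many proper subvarieties. We will find such a tuple for $\overline M=M/M'$, where $M'$ is the derived group of $M^0$, and for $\overline M=M/Z(M^0)$. This suffices. Indeed, let $\mathcal K\subset M^0(E)$ be a compact open subgroup normalized by $\Phi$. By Baire's theorem, some tuple in $\prod f_i\mathcal K$ generates a subgroup which is dense in both quotients. Its Zariski closure contains $M'$, and hence equals $M$.

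Let $\overline M=M/M'$, and take the generic point of $\mathcal X$. The closure of the group it generates meets every component. Its identity component is a subtorus $N$ of $\overline M{}^0$, which is normal in $\overline M$ and defined over $\Qbar$. The generic tuple generates a finite subgroup of $\overline M/N$, so all tuples satisfy the relations of this finite group in $\overline M/N$. Homomorphisms from a finite group fall into finitely many conjugacy classes. Hence $n\dim(\overline M/N)\leq\dim(\overline M/N)$, and $N=\overline M{}^0$.

Let $\overline M=M/Z(M^0)$. Fix a pinning of the adjoint group $\overline M{}^0$, with Chevalley generators $e_\alpha,h_\alpha,e_{-\alpha}$ for the simple roots $\alpha$. Let $\nu$ be the cocharacter which pairs to $1$ with each simple root, and put $x=d\nu(1)$. Choose nonzero $c_\alpha$ such that the simple roots take distinct values on $\sum c_\alpha h_\alpha$, and put $y=\sum(e_\alpha+c_\alpha e_{-\alpha})$. The subalgebra generated by $x$ and $y$ contains $\sum e_\alpha$ and $\sum c_\alpha e_{-\alpha}$. So it contains their bracket $\sum c_\alpha h_\alpha$, and then all $e_{\pm\alpha}$. Thus $x$ and $y$ generate the Lie algebra.

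Now $y$ is tangent at $x$ to the adjoint orbit of $x$, and generation is an open condition on planes in the Lie algebra. So $x$ and $\Ad(b)x$ generate it for some $b\in\overline M{}^0$. Each coset $f_i\overline M{}^0$ contains an element $\sigma_i$ which preserves the pinning. It has finite order and commutes with $\nu$. Take the tuple
$$
\big(\sigma_1\nu(2),\ b\,\sigma_2\nu(2)\,b^{-1},\ f_3,\dots,f_n\big).
$$
The closure of the group it generates contains $\nu(\Gm)$ and $b\,\nu(\Gm)\,b^{-1}$, and it meets every component. So it is $\overline M$.
\end{proof}

\end{document}
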